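\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{{\bf R}}
\newcommand{\I}{{\bf I}}
\newcommand{\B}{\overline B}

\title{Heavy Tails in the Two-Server Queue via a Balance Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the exact asymptotics, due to Foss and Korshunov,
for the tail of the stationary waiting time in the $GI/GI/2$ FCFS queue
with heavy-tailed service times. The maximal and the minimal stability cases
both follow from a one-step balance equation for piecewise linear functions
of the workload vector. In the minimal stability case, the original
assumption that the service time itself is subexponential is not needed.

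\medskip\noindent
{\bf Keywords:} two-server queue, stationary waiting time,
subexponential distribution, balance equation, test function.
\end{abstract}

\section{Introduction}

Consider a first-come-first-served queue with mutually independent i.i.d.\
sequences of interarrival times $\tau_n$ and service times $\sigma_n$,
distributed as $\tau$ and $\sigma$. Let $a=\E\tau$ and $b=\E\sigma$ be finite,
let $\B(x)=\P\{\sigma>x\}$, and let $B_I$ be the distribution on $\R^+$ with tail
\[
\B_I(x)=\min\Bigl(1,\int_x^\infty\B(y)\,dy\Bigr),\qquad x\ge0.
\]
For one server, large delays are described by the theorem of Pakes \cite{P}
and Veraverbeke \cite{V}. With constant interarrival time $c>b$, it says that
\begin{equation}\label{PV}
\P\Bigl\{\sup_{n\ge0}\sum_{k=1}^n(\sigma_k-c)>x\Bigr\}
\sim\frac{\B_I(x)}{c-b}\quad\text{as }x\to\infty
\end{equation}
whenever $B_I$ is {\it subexponential}, that is,
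$\overline{B_I*B_I}(x)\sim2\B_I(x)$.

For two servers, let $X_n=(W_n,V_n)$, $W_n\le V_n$, be the workloads found by
customer $n$, whose waiting time is then $W_n$. They obey the recursion
\begin{equation}\label{KW}
X_1=0,\qquad X_{n+1}=R\bigl(X_n+(\sigma_n-\tau_n,-\tau_n)\bigr)^+,
\end{equation}
where positive parts are taken coordinatewise and $R$ puts the smaller
coordinate first. Kiefer and Wolfowitz \cite{KW} showed that, for $b<2a$,
the vectors $X_n$ converge weakly to a finite random vector $X=(W,V)$.
Foss and Korshunov \cite{FK06} found the tail asymptotics of $W$ in what they
call the {\it maximal} ($b<a$) and {\it minimal} ($a<b<2a$) {\it stability cases}.
Our purpose is to give a simpler proof of their two theorems.

\begin{theorem}\label{th.max}
If $b<a$ and $B_I$ is subexponential, then, as $x\to\infty$,
\[
\P\{W>x\}\sim\frac1{a(2a-b)}\Bigl[(\B_I(x))^2
+b\int_0^\infty\B_I(x+ya)\B(x+y(a-b))\,dy\Bigr].
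\]
\end{theorem}

The distribution $B_I$ is {\it intermediate regularly varying} if its tail is
positive and
\begin{equation}\label{IRV}
\lim_{c\downarrow1}\liminf_{x\to\infty}\B_I(cx)/\B_I(x)=1.
\end{equation}

\begin{theorem}\label{th.min}
If $a<b<2a$ and $B_I$ is intermediate regularly varying, then, as $x\to\infty$,
\[
\P\{W>x\}\sim\frac1{2a-b}\,\B_I\Bigl(\frac b{b-a}\,x\Bigr).
\]
\end{theorem}

Theorem \ref{th.max} is \cite[Theorem 1]{FK06}. Theorem \ref{th.min} is
\cite[Theorem 2]{FK06} without the hypothesis that $B$ is subexponential;
Remark \ref{example} shows that this covers more distributions.

The only earlier proofs of these equivalences known to us are those in
\cite{FK06}. They pass to deterministic arrivals, locate the one or two big
service times which cause a large delay, follow the subsequent trajectory by
laws of large numbers, and sum over the positions of the big service times.
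The upper and lower bounds need different constructions. Later work gives
bounds of the correct order, for $s$ servers in \cite{FK12} and for two
servers with $b=a$ in \cite{BM}.

We use a single step of the stationary chain instead. The mean increment of a
Lipschitz function of $X$ is zero. We choose a piecewise linear function which,
along the mean drift, decreases at rate $2a-b$ where $W>x$ and is constant
elsewhere. Then $(2a-b)\P\{W>x\}$ must balance the mean gain from jumps out of
the set where the function vanishes, and this gain is an explicit integral.
The errors at the corners of the function are removed by averaging over the
level $x$. No law of large numbers for the queue and no summation over big
jumps is required, and the two bounds in Theorem \ref{th.max} come from
the same calculation.

Several ideas are borrowed. The coupling in Lemma \ref{product}, which we need
only for a rough bound, is that of \cite[Sections 2.1 and 4]{FK06}.
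Lemma \ref{tailV} is close to a result of Baccelli and Foss \cite{BF}, who assume
both $B$ and $B_I$ subexponential. For one server, a lower bound is derived from
stationarity in \cite[Theorem 5.1]{FKZ}, and two-sided bounds from sub- and
supermartingales in \cite{DW}. Lyapunov functions which are piecewise linear, or
are built from fluid paths and then smoothed, are standard; see \cite{BGT,DuW}.
For heavy-tailed queues, Lyapunov bounds guided by fluid heuristics appear in
\cite{BGL,BM}, and an analytic approach to a two-node fluid network in \cite{FM}.
The proofs below rely only on the existence of $X$, on (\ref{PV}), and on the
elementary facts listed in Section 2.1.

Section 2 contains the balance equation. Sections 3 and 4 give a rough upper
bound and then the exact asymptotics in the maximal stability case.
Sections 5 and 6 do the same in the minimal stability case.

\section{Preliminaries}

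{\bf 2.1. Notation and properties of tails.}
Put $i=(1,1)$ and $H=\B_I$, with $H(y)=1$ for $y<0$. For all large $y$,
\[
H(y)=\E(\sigma-y)^+.
\]
The letter $C$ denotes finite constants which may change from line to line.

If $B_I$ is subexponential, then it is long-tailed: $H>0$ and $H(x+1)\sim H(x)$.
This has two standard consequences (see \cite[Chapters 2 and 3]{FKZ}).
For every $\lambda>0$ there is a $C$ such that
\begin{equation}\label{slow}
H(y-t)\le Ce^{\lambda t}H(y)\quad\text{for all }y\in\R,\ t\ge0,
\end{equation}
and there is a function $h=h(x)\le x/4$ such that, as $x\to\infty$,
\begin{equation}\label{h}
h\to\infty,\qquad H(x-3h)\sim H(x)\sim H(x+3h).
\end{equation}
If (\ref{IRV}) holds, then $H(x)=O(H(cx))$ for some $c>1$ and hence, by
iteration, for every $c>0$.

\medskip\noindent
{\bf 2.2. The balance equation.}
Let $\xi=(\sigma-\tau,-\tau)$, where $X$, $\sigma$ and $\tau$ are independent.
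Passing to the limit in (\ref{KW}) gives
\begin{equation}\label{stat}
R(X+\xi)^+=_{\rm st}X.
\end{equation}

By a {\it test function} we mean a continuous symmetric function
$g:\R^2\to[0,\infty)$ which is non-decreasing in each variable and is affine on
each of the regions cut out by finitely many lines, {\it none of them parallel
to $i$}. Such a function is Lipschitz. At points $(p,q)$ off the lines, put
\[
Dg=-\nabla g\cdot\E\xi=(a-b)\frac{\partial g}{\partial p}
+a\frac{\partial g}{\partial q}.
\]

Given an interval $J\subset\R^+$ of length $h>0$, let $Z$ be uniform on $J$ and
independent of $(X,\xi)$, and put
\[
Y=X-Zi=(W-Z,\,V-Z).
\]
Almost surely $Y$ is off the lines and lies in the half-plane $p\le q$.
We say that $g$ {\it ignores the reflection} if $g(w^+-zi)=g(w-zi)$ for all
$w\in\R^2$ and $z\in J$. This is so, in particular, if $g(w)=g(w^+)$ for all $w$.
Finally, put $\varepsilon(h)=\E[|\xi|\min(1,|\xi|/h)]$. By dominated
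convergence, $\varepsilon(h)\to0$ as $h\to\infty$.

\begin{lemma}\label{balance}
Let $g$ be a test function, and let $A$ be an event determined by $X$ on which
$g(Y)=0$. Then
\begin{equation}\label{one}
\E Dg(Y)\ge\E\{g(Y+\xi);A\}-C\varepsilon(h)\P\{\overline A\}.
\end{equation}
If $g$ ignores the reflection, then
\begin{equation}\label{two}
\bigl|\E Dg(Y)-\E\{g(Y+\xi);A\}\bigr|\le C\varepsilon(h)\P\{\overline A\}.
\end{equation}
Here $C$ depends only on a Lipschitz constant of $g$ and on the number and
directions of its lines.
\end{lemma}

\begin{proof}
By (\ref{stat}) and the symmetry of $g$, the variables $\zeta=g(Y)$ and
$\zeta'=g((X+\xi)^+-Zi)$ have the same distribution. Hence
$\E[\min(\zeta',n)-\min(\zeta,n)]=0$ for all $n$. Since
$|\zeta'-\zeta|\le C|\xi|$, dominated convergence gives $\E(\zeta'-\zeta)=0$.
Also $g(Y+\xi)\le\zeta'$, and $\xi$ is independent of $Y$. So the remainder
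\[
\Delta=g(Y+\xi)-g(Y)-\nabla g(Y)\cdot\xi
\]
satisfies $\E\Delta\le\E Dg(Y)$, with equality if $g$ ignores the reflection.

On $A$, the point $Y$ minimizes $g$, so $\nabla g(Y)=0$ and $\Delta=g(Y+\xi)$.
To deal with $\overline A$, note that $|\Delta|\le C|\xi|$, and that $\Delta=0$
unless the segment from $Y$ to $Y+\xi$ meets one of the lines. It meets the line
$\{w:\nu\cdot w=d\}$, where $|\nu|=1$ and $\nu\cdot i\ne0$, only if
\[
|\nu\cdot X-d-Z\,\nu\cdot i|\le|\xi|.
\]
Given $X$ and $\xi$, this has probability at most $2|\xi|/(h|\nu\cdot i|)$.
Therefore $\E\{|\Delta|\mid X\}\le C\varepsilon(h)$ and
$\E\{|\Delta|;\overline A\}\le C\varepsilon(h)\P\{\overline A\}$.
Both assertions follow.
\end{proof}

\section{The maximal stability case: a rough upper bound}

In this section and the next, $b<a$ and $B_I$ is subexponential.

\begin{lemma}\label{product}
There is a $C$ such that $\P\{W>u,V>v\}\le CH(u)H(v)$ for all real $u$ and $v$.
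In particular, $\P\{V>x\}\le CH(x)$ and $\P\{W>x\}\le CH^2(x)$.
\end{lemma}

\begin{proof}
Let customer $n$ carry two independent service times $\sigma_n^{(1)}$ and
$\sigma_n^{(2)}$ with distribution $B$. The customer joins the server $j$ with
the smaller workload $U_n^{(j)}$ (the first server in case of a tie) and uses
$\sigma_n^{(j)}$. The choice of $j$ depends on the past only, so the ordered
workloads have the same distribution as $X_n$.

Fix $c\in(b,a)$ and define three independent sequences, starting from zero, by
\[
M_{n+1}^{(0)}=(M_n^{(0)}+c-\tau_n)^+,\qquad
M_{n+1}^{(j)}=(M_n^{(j)}+\sigma_n^{(j)}-c)^+,\quad j=1,2.
\]
Since $U_{n+1}^{(j)}\le(U_n^{(j)}+\sigma_n^{(j)}-\tau_n)^+$, induction gives
$U_n^{(j)}\le M_n^{(j)}+M_n^{(0)}$ for $j=1,2$. For $j=0,1,2$, the variable
$M_n^{(j)}$ is stochastically bounded by the supremum $M^{(j)}$ of the
corresponding random walk, and these suprema are independent.
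Letting $n\to\infty$ and then using (\ref{PV}), we get
\begin{align*}
\P\{W>u,V>v\}&\le2\P\{M^{(1)}+M^{(0)}>u,\ M^{(2)}+M^{(0)}>v\}\\
&\le C\,\E\bigl[H(u-M^{(0)})H(v-M^{(0)})\bigr].
\end{align*}
The variable $c-\tau$ is bounded above and has negative mean. So
$m=\E e^{2\lambda(c-\tau)}<1$ for some $\lambda>0$, and
$\E e^{2\lambda M^{(0)}}\le\sum_{n\ge0}m^n<\infty$.
It remains to apply (\ref{slow}) to both factors.
\end{proof}

\section{The maximal stability case: exact asymptotics}

Take $h=h(x)$ from (\ref{h}), and let $J$ be either $[x-h,x]$ or $[x,x+h]$.
Every estimate in this section holds for both choices. Since $\P\{W>x\}$ lies
between the two resulting values of $\P\{W>Z\}$, it is enough to find the
asymptotics of $\P\{W>Z\}$. The same applies to $V$.

\medskip\noindent
{\bf 4.1. Two auxiliary estimates.}
First we show that jumps from intermediate values of $W$ are negligible.

\begin{lemma}\label{middle}
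As $x\to\infty$, uniformly in $v$,
\[
\E\{(W+\sigma-Z)^+;\ h<W\le x-2h,\ V>v\}=o(H(x))H(v).
\]
\end{lemma}

\begin{proof}
Let $\eta$ and $\eta'$ have distribution $B_I$ and be independent of each other
and of $X$. Put $y=x-h\le Z$. On $\{W\le x-2h\}$ we have $y-W\ge h$, so, for large $x$,
\[
\E\{(W+\sigma-Z)^+\mid X\}\le H(y-W)=\P\{\eta>h,\ \eta>y-W\mid X\}.
\]
By Lemma \ref{product}, applied conditionally on $\eta$, the expectation in
question is at most
\[
\P\{\eta>h,\ W>\max(h,y-\eta),\ V>v\}
\le CH(v)\,\P\{\eta>h,\ \eta'>h,\ \eta+\eta'>y\}.
\]
The last probability does not exceed $\P\{\eta+\eta'>y\}-2\P\{\eta\le h\}H(y)$.
By subexponentiality, this is $o(H(y))=o(H(x))$.
\end{proof}

\begin{lemma}\label{tailV}
$\P\{V>x\}\sim H(x)/a$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Apply (\ref{two}) with $g(p,q)=p^++q^+$ and $A=\{V\le x-2h\}$.
By Lemma \ref{product}, $\P\{\overline A\}=O(H(x))$, and so
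\[
(a-b)\P\{W>Z\}+a\P\{V>Z\}=\E\{(W+\sigma-\tau-Z)^+;A\}+o(H(x)).
\]
The first term on the left is $O(H^2(x))$. On the right, the event
$A\cap\{W>h\}$ contributes $o(H(x))$, by Lemma \ref{middle} with $v=0$.
The contribution of $A\cap\{W\le h\}$ lies between
$\P\{V\le h,\tau\le h\}H(x+2h)$ and $H(x-2h)$, and both are equivalent to $H(x)$.
\end{proof}

\noindent
{\bf 4.2. Proof of Theorem \ref{th.max}.}
Put $\kappa=a/(a-b)>1$ and
\begin{equation}\label{gmax}
g(p,q)=(\min(p,\kappa q))^++(\min(\kappa p,q))^+.
\end{equation}
This is a test function with lines $p=0$, $q=0$, $p=\kappa q$ and $q=\kappa p$.
It vanishes unless $p,q>0$, so it ignores the reflection. Near a point off the
lines with $0<p\le q$, it equals either $p+q$ or $p+\kappa p$. In both cases
$Dg=2a-b$. Apply (\ref{two}) with $A=\{W\le x-2h\}$. Since
$\P\{\overline A\}=O(H^2(x))$ by Lemma \ref{product},
\[
(2a-b)\P\{W>Z\}=\E\{g(Y+\xi);\,W\le x-2h\}+o(H^2(x)).
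\]

We have $g(p,q)\le(1+\kappa)p^+\I\{q>0\}$. Hence, by Lemma \ref{middle} with
$v=x-h$, the values $W>h$ contribute $o(H^2(x))$ to the expectation.
On $\{W\le h\}$, the points
\[
Y+\xi=(W+\sigma-\tau-Z,\ V-\tau-Z)\quad\text{and}\quad(\sigma-x,\ V-x)
\]
differ by at most $2h+\tau$ in each coordinate, and $g$ vanishes at both unless
$\sigma>x-2h$ and $V>x-h$. Replacing the first point by the second therefore
changes the expectation by at most $C(2h+a)\B(x-2h)H(x-h)$. This is $o(H^2(x))$,
because
\[
h\B(x-2h)\le H(x-3h)-H(x-2h)=o(H(x)).
\]
Thus
\begin{equation}\label{main}
(2a-b)\P\{W>Z\}=\E\{g(\sigma-x,V-x);\,W\le h\}+o(H^2(x)).
\end{equation}

To evaluate the right side, write
\[
g(p,q)=a\int_0^\infty\bigl[\I\{p>ya,\ q>y(a-b)\}+\I\{p>y(a-b),\ q>ya\}\bigr]dy.
\]
By Lemma \ref{tailV} and the bound $\P\{W>h,V>v\}\le CH(h)H(v)$, we have
$a\P\{W\le h,V>v\}\sim H(v)$ as $x\to\infty$, uniformly in $v\ge x$.
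As $\sigma$ is independent of $X$, the expectation in (\ref{main}) is
equivalent to $I_1+I_2$, where
\[
I_1=\int_0^\infty\B(x+ya)H(x+y(a-b))\,dy,\qquad
I_2=\int_0^\infty H(x+ya)\B(x+y(a-b))\,dy.
\]
Integrating the derivative in $y$ of $H(x+ya)H(x+y(a-b))$ gives
$aI_1+(a-b)I_2=H^2(x)$ for large $x$. Therefore $I_1+I_2=(H^2(x)+bI_2)/a$.
This is at least $H^2(x)/a$, so it absorbs the error term in (\ref{main}), and
\[
\P\{W>Z\}\sim\frac{H^2(x)+bI_2}{a(2a-b)}
\]
for both choices of $J$. Theorem \ref{th.max} follows.\qed

\section{The minimal stability case: a rough upper bound}

From now on, $a<b<2a$ and (\ref{IRV}) holds. Here the rough bound also comes from
the balance equation.

\begin{lemma}\label{rough}
$\P\{V>x\}=O(H(x))$ as $x\to\infty$.
\end{lemma}

\begin{proof}
The function $g(p,q)=\max(0,3p,3q,2p+2q)$ is a test function with lines $p=0$,
$q=0$, $p=2q$ and $q=2p$, and $g(w)=g(w^+)$. Consider a point off the lines with
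$p\le q$. If $q<0$, then $Dg=0$. If $q>0$, then $g$ locally equals $3q$ or
$2p+2q$, so $Dg\ge2(2a-b)$.

Take $J=[2x,3x]$ and $A=\{V\le x\}$. On $A$ we have $g(Y)=0$ and
$g(Y+\xi)\le g(\sigma-x,0)=3(\sigma-x)^+$. So, for large $x$, (\ref{two}) gives
\[
2(2a-b)\P\{V>3x\}\le3H(x)+C\varepsilon(x)\P\{V>x\}.
\]
Put $r(x)=\P\{V>x\}/H(x)$. Since $H(x)=O(H(3x))$ and $\varepsilon(x)\to0$, there
are $K$ and $x_0>0$ such that $r(3x)\le K+r(x)/2$ for $x\ge x_0$. Induction over
the intervals $[3^nx_0,3^{n+1}x_0]$ shows that $r(x)\le\max(2K,1/H(3x_0))$ for
all $x\ge x_0$.
\end{proof}

\section{The minimal stability case: exact asymptotics}

\begin{proof}[Proof of Theorem \ref{th.min}]
Put $\kappa=a/(b-a)>1$, $\gamma=1+\kappa=b/(b-a)$, and
\begin{equation}\label{gmin}
g(p,q)=\bigl(\min(p,\kappa p)+\min(q,\kappa q)\bigr)^+.
\end{equation}
This is a test function with lines $p=0$, $q=0$, $\kappa p+q=0$ and
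$p+\kappa q=0$. Near a point off the lines with $p\le q$, it equals $p+q$ if
$p>0$, and either $\kappa p+q$ or $0$ if $p<0$. Since $\kappa(a-b)+a=0$, we have
$Dg(Y)=(2a-b)\I\{W>Z\}$ a.s. Also, for large $y$,
\begin{equation}\label{gain}
\E g(\sigma-y,-y)=\E(\sigma-\gamma y)^+=H(\gamma y).
\end{equation}
Fix $\delta\in(0,1)$ and take $J=[x,(1+\delta)x]$ and $A=\{V\le\delta x\}$.
On $A$ both coordinates of $Y$ are negative, so $g(Y)=0$. By Lemma \ref{rough},
the error term in Lemma \ref{balance} is
$\varepsilon(\delta x)O(H(\delta x))=o(H(x))$.

{\it Lower bound.} If $\tau\le\delta x$, then $Y+\xi\ge(\sigma-y,-y)$
coordinatewise, with $y=(1+2\delta)x$. The event $A\cap\{\tau\le\delta x\}$ is
independent of $\sigma$, and its probability tends to $1$.
By (\ref{one}) and (\ref{gain}),
\begin{equation}\label{lower}
(2a-b)\P\{W>x\}\ge H(\gamma(1+2\delta)x)+o(H(x)).
\end{equation}

{\it Upper bound.} Replace $g$ by
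\[
\widetilde g(p,q)=g(\max(p,-x),\max(q,-x)),
\]
which ignores the reflection because $J\subset[x,\infty)$. It is a test function
with the same Lipschitz bound and four more lines, $p=-x$, $q=-x$, $p=\kappa x$
and $q=\kappa x$. Hence the constant in (\ref{two}) does not depend on $x$.
For $-x<p\le q$ we have $\widetilde g=g$. For $p<-x$ the function $\widetilde g$
does not depend on $p$, so $D\widetilde g\ge0$. Thus
$D\widetilde g(Y)\ge(2a-b)\I\{W>Z\}$ a.s.

On $A$ we have $\widetilde g(Y)=0$ and $Y+\xi\le(\sigma-y,-y)$ with
$y=(1-\delta)x$. At the latter point $\widetilde g$ and $g$ agree.
By (\ref{two}) and (\ref{gain}),
\begin{equation}\label{upper}
(2a-b)\P\{W>(1+\delta)x\}\le H(\gamma(1-\delta)x)+o(H(x)).
\end{equation}

Replace $x$ by $x/(1+\delta)$ in (\ref{upper}). Divide this inequality and
(\ref{lower}) by $H(\gamma x)$, and let first $x\to\infty$ and then
$\delta\downarrow0$. By (\ref{IRV}), $(2a-b)\P\{W>x\}/H(\gamma x)\to1$.
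\end{proof}

\begin{remark}\label{example}
Let $a=2$ and $\P\{\sigma=2^k\}=3\cdot4^{-k}$ for $k\ge1$, so that $b=3$.
Then $B$ is not long-tailed and hence not subexponential. However, for large $x$
we have $H(x)\ge x\B(2x)=x\B(x)/4$, so $H(x)-H(cx)\le4(c-1)H(x)$ for $c>1$.
Thus (\ref{IRV}) holds and Theorem \ref{th.min} applies.
\end{remark}

\begin{remark}
The functions (\ref{gmax}) and (\ref{gmin}) have a common origin, which the
proofs do not use. In the fluid model of the queue, the ordered workloads move
with velocity $(b-a,-a)$ until they meet, and then both decrease at rate
$(2a-b)/2$; neither goes below zero. In both cases, $g(w-xi)/(2a-b)$ is the total
time during which the fluid path started at $w$ has both coordinates above $x$.
\end{remark}

\end{document}
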